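\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}

\title{The optimal rate in the Mosco convergence theorem\\ for gradient flows on varying Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giga, {\L}asica and Rybka proved that Mosco convergence of convex functionals along connecting operators implies uniform convergence of their gradient flows. We find the optimal rate of this convergence in terms of the error $\delta$ of the resolvents. For initial data of finite slope it is $\delta^{2/3}$. More generally, we determine the rate up to a universal constant for every modulus of regularity of the initial datum. The estimate holds for arbitrary bounded connecting operators and tests the resolvents at finitely many points only. It implies the convergence theorem under a weaker assumption on the connecting operators, which is also necessary. The lower bounds come from a spiral in $\bR^3$.
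\end{abstract}

\bigskip\noindent
{\bf Key words:} \quad convergence of gradient flows, Mosco convergence, connecting operators, resolvent convergence, optimal error estimates.

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification.} Primary: 47H20, Secondary: 34G25, 35B25, 49J45

\section{Introduction}

A convex, lower semicontinuous functional $\cE_0$ on a Hilbert space $X_0$ generates a semigroup of contractions, whose trajectories solve
\begin{equation}\label{flow0}
u_t\in-\partial\cE_0(u),\qquad u(0)=u_0,
\end{equation}
see \cite{Brezis}. In singular limits, such as thin domains, boundary layers or graph approximations, \eqref{flow0} is to be compared with a family of problems
\begin{equation}\label{floweps}
u^\eps_t\in-\partial\cE_\eps(u^\eps),\qquad u^\eps(0)=u_0^\eps,
\end{equation}
each posed in its own Hilbert space $X_\eps$.

When the space is fixed, it is classical that Mosco convergence of the functionals gives convergence of the resolvents, and hence of the flows \cite{Attouch,BP}. Giga, {\L}asica and Rybka \cite{GLR} carried this over to spaces linked by bounded linear \emph{connecting operators} $L_\eps\colon X_\eps\to X_0$. Their main result, \cite[Theorem 2.9]{GLR}, assumes that $L_\eps$ are asymptotically contractive and asymptotically surjective, and that $\cE_\eps$ Mosco-converge to $\cE_0$ along $L_\eps$. It concludes that the flows converge uniformly on bounded time intervals. It gives no rate.

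Here we ask how far apart the flows can be when the resolvents differ by $\delta$. The answer depends on the regularity of $u_0$, which we measure by a bound $\|u_0-(I+t\partial\cE_0)^{-1}u_0\|\le M\omega(t)$. Every admissible initial datum satisfies such a bound with some modulus $\omega$. We prove that the worst possible error on the time interval $[0,1]$ is of the exact order
\begin{equation}\label{Phi}
\Phi_\omega(\delta):=\delta^{2/3}\left(1+\int_\delta^1\frac{\omega(t)^2}{t^{7/3}}\,\dd t\right)^{1/2}.
\end{equation}
For $\omega(t)=t^\theta$ this reads
\begin{equation}\label{powers}
\Phi_\omega(\delta)\asymp
\begin{cases}
\delta^{\theta} & \text{if } 0<\theta<2/3,\\
\delta^{2/3}\sqrt{1+\log(1/\delta)} & \text{if } \theta=2/3,\\
\delta^{2/3} & \text{if } 2/3<\theta\le 1.
\end{cases}
\end{equation}
Data of finite energy have $\theta=1/2$, and data in $D(\partial\cE_0)$ have $\theta=1$. There are three results.
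\begin{itemize}
\item Theorem \ref{thm:rate} is the upper bound. It holds for any bounded $L_\eps$, and it needs the resolvent error at no more than $\delta^{-2/3}$ points, chosen in terms of the limit problem alone.
\item Theorem \ref{thm:sharp} is the matching lower bound, for every $\omega$. A single limit problem attains it for all $\delta$ and at all times $t\ge1$. The exponent $2/3$ cannot be improved even in $\bR^3$.
\item Theorem \ref{thm:conv} deduces \cite[Theorem 2.9]{GLR} from the upper bound, with asymptotic contractivity replaced by a weaker, pointwise condition. This condition is necessary whenever every element of $X_0$ is a strong limit along $L_\eps$.
\end{itemize}

Let us explain where $2/3$ comes from. Like \cite{GLR}, we compare the flows through $N$ steps of the minimizing movements scheme. For data of finite slope the discretization error is $O(1/N)$ \cite{Rulla,NSV}. Adding up $N$ resolvent errors gives $N\delta+1/N$, and thus the exponent $1/2$. We observe that these errors in fact add up \emph{in squares}. This gives $\sqrt N\delta+1/N$, and thus $2/3$. To see that nothing more can be gained, we build a functional which pushes a trajectory away from an axis along the involute of a circle of radius about $\delta$.

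We now turn to earlier work. Convergence of forms and of convex functionals on varying spaces was developed by Kuwae and Shioya \cite{KS1,KS2}, and Ba\v{c}\'ak \cite{Bacak} treated semigroups on Hadamard spaces. Mercer and van Gennip \cite{MvG} extended the Brezis--Pazy theorem to varying Banach spaces. Very recently, Muratori and Savar\'e \cite{MS} gave necessary and sufficient conditions for convergence of EVI flows on a metric space, without compactness. The main convergence theorems of these papers are qualitative. The sufficiency part of Theorem \ref{thm:conv} is close in spirit to them, and our main contribution is the pair of Theorems \ref{thm:rate} and \ref{thm:sharp}.

The quantitative study of semigroups generated by nearby maximal monotone operators goes back to Attouch, Moudafi and Riahi \cite{AMR}. In that generality no exponent above $1/2$ is possible, see Remark \ref{rem:compare}. For general convex gradient flows we know of no earlier bound with an exponent above $1/2$, and of no earlier determination of the optimal rate. We stress that \eqref{Phi} describes the worst case. A particular equation may well converge faster.

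The paper is arranged as follows. Section \ref{sec:frame} contains the definitions and the statements. Theorem \ref{thm:rate} is proved in Section \ref{sec:rate} and Theorem \ref{thm:conv} in Section \ref{sec:conv}. In Section \ref{sec:spiral} we construct the spiral, and in Section \ref{sec:sharp} we use it to prove Theorem \ref{thm:sharp}.

\section{A quantitative framework for convergence of gradient flows}\label{sec:frame}

All Hilbert spaces are real, and we omit the subscripts of norms and inner products. By an \emph{energy} we mean a proper, convex, lower semicontinuous functional $\cE\colon X\to[0,\infty]$. Its resolvent is $\cJ_\lambda=(I+\lambda\partial\cE)^{-1}$, so that $\cJ_\lambda w$ minimizes $\lambda\cE+\frac12\|\cdot-w\|^2$. Its gradient flow on $\overline{D(\cE)}$ is $S(t)$. We use the following standard facts \cite{Brezis}. The maps $\cJ_\lambda$, $I-\cJ_\lambda$ and $S(t)$ are nonexpansive. If $x\in\overline{D(\cE)}$, then $\cJ_\lambda x\to x$ as $\lambda\to0^+$. If $\xi\in\partial\cE(x)$, then $\|x-\cJ_tx\|\le t\|\xi\|$ and $t\mapsto S(t)x$ is $\|\xi\|$-Lipschitz.

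Let $\cE_0$, $\cE_\eps$ be energies on $X_0$, $X_\eps$, with resolvents $\cJ^0_\lambda$, $\cJ^\eps_\lambda$ and flows $S_0$, $S_\eps$. Let $L_\eps\colon X_\eps\to X_0$ be bounded and linear. We compare the two problems in $X_\eps$, by means of the adjoint $L_\eps^*$.

\begin{definition}
The \emph{resolvent defect} at $w\in X_0$ is
\[
d_\eps(w):=\|\cJ^\eps_1L_\eps^*w-L_\eps^*\cJ_1^0w\|.
\]
\end{definition}

\begin{definition}
A \emph{modulus} is a nondecreasing function $\omega\colon\,]0,1]\to\,]0,1]$ such that $\omega(t)/t$ is nonincreasing, $\omega(0^+)=0$ and $\omega(1)=1$. Given $M>0$, we say that $u_0\in X_0$ is \emph{of class} $(\omega,M)$ if
\[
\|u_0\|\le M\qquad\text{and}\qquad\|u_0-\cJ^0_tu_0\|\le M\omega(t)\quad\text{for }t\in\,]0,1].
\]
\end{definition}

For powers $\omega$, conditions of this kind define the interpolation classes of D.~Br\'ezis \cite{DBrezis}. An element of some class belongs to $\overline{D(\cE_0)}$. Conversely, let $u_0\in\overline{D(\cE_0)}$ and $\kappa(t)=\|u_0-\cJ_t^0u_0\|$. Monotonicity of $\partial\cE_0$ and the Cauchy--Schwarz inequality give $(\kappa(s)/s-\kappa(t)/t)(\kappa(t)-\kappa(s))\ge0$. Hence $\kappa$ is nondecreasing and $\kappa(t)/t$ is nonincreasing. So $u_0$ is of class $(\omega,M)$ with any $M>\max\{\|u_0\|,\kappa(1)\}$ and $\omega(t)=\max\{t,\kappa(t)/M\}$.

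Our main result is the following estimate, with $\Phi_\omega$ given by \eqref{Phi}.

\begin{theorem}\label{thm:rate}
Let $u_0$ be of class $(\omega,M)$ and let $\delta\in\,]0,1]$. There is a set $W_\delta\subset X_0$ of at most $\delta^{-2/3}$ points, depending only on $\cE_0$, $u_0$ and $\delta$, with the following property. For any $X_\eps$, $L_\eps$, $\cE_\eps$ such that
\begin{equation}\label{test}
d_\eps(w)\le\delta\,(M+\|w\|)\qquad\text{for }w\in W_\delta,
\end{equation}
and for any $u_0^\eps\in\overline{D(\cE_\eps)}$, we have
\begin{equation}\label{main}
\sup_{t\in[0,1]}\|S_\eps(t)u_0^\eps-L_\eps^*S_0(t)u_0\|\le\|u_0^\eps-L_\eps^*u_0\|+C\,(1+\|L_\eps\|)\,M\,\Phi_\omega(\delta).
\end{equation}
The constant $C$ is universal, and $\Phi_\omega(\delta)\to0$ as $\delta\to0^+$.
\end{theorem}

An interval $[0,T]$ is handled by applying the theorem to $T\cE_\eps$ and $T\cE_0$. If $\omega(t)=t$, the proof shows that $W_\delta$ lies in the ball of radius $7M$, so only the defect on that ball matters.

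Writing $u^\eps=S_\eps(t)u_0^\eps$ and $u=S_0(t)u_0$, we can pass from \eqref{main} to the two quantities considered in \cite{GLR}:
\begin{equation}\label{translate}
\begin{aligned}
\|L_\eps u^\eps-u\|&\le\|L_\eps\|\,\|u^\eps-L_\eps^*u\|+\|L_\eps L_\eps^*u-u\|,\\
\big|\|u^\eps\|-\|u\|\big|&\le\|u^\eps-L_\eps^*u\|+\big|\|L_\eps^*u\|-\|u\|\big|.
\end{aligned}
\end{equation}
The last terms do not involve $\cE_\eps$, and they vanish if $L_\eps L_\eps^*=I$.

The rate in \eqref{main} is optimal for every modulus.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus. There exist a separable Hilbert space $X$, energies $\cE_0$ and $\cE_\delta$, $\delta\in\,]0,1]$, with dense domains in $X$, and $u_0$ of class $(\omega,1)$, such that the following holds with $X_\delta=X_0=X$ and $L_\delta=I$. The energies $\cE_\delta$ Mosco-converge to $\cE_0$ as $\delta\to0^+$, and for every $\delta\in\,]0,1]$
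\[
d_\delta(w)\le\delta\|w\|\quad\text{for all }w\in X,\qquad
\|S_\delta(t)u_0-S_0(t)u_0\|\ge c\,\Phi_\omega(\delta)\quad\text{for all }t\ge1.
\]
The constant $c>0$ is universal.
\end{theorem}

\begin{remark}\label{rem:compare}
The exponent $2/3$ is specific to nonlinear gradient flows. For quadratic energies on a fixed space, the Cauchy integral formula bounds the error at $t=1$ by a multiple of the operator norm of the difference of resolvents. For general maximal monotone operators, on the other hand, one cannot beat $1/2$. Indeed, consider multiplication by $\mathrm i\kappa$ and by $\mathrm i(\kappa+\pi)$ on $\mathbb C=\bR^2$, with $\kappa$ large. The resolvents differ in norm by at most $\delta=\pi/\kappa^2$. The trajectories starting from $1/\kappa$ have speed about $1$, and at $t=1$ they are $2/\kappa=2\sqrt{\delta/\pi}$ apart.
\end{remark}

To state the qualitative result, we recall the terminology of \cite{GLR}. Elements $w^\eps\in X_\eps$ converge to $w\in X_0$ \emph{strongly along} $L_\eps$ if $L_\eps w^\eps\to w$ and $\|w^\eps\|\to\|w\|$. They converge \emph{weakly along} $L_\eps$ if $L_\eps w^\eps\rightharpoonup w$ and $\limsup\|w^\eps\|<\infty$. The energies $\cE_\eps$ \emph{Mosco-converge to $\cE_0$ along $L_\eps$} if two conditions hold. We keep their labels, and we state the first one for arbitrary sequences, which is how it is used in \cite{GLR}.
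\begin{itemize}
\item[(H3)] If $\eps_k\to0$ and $w^{\eps_k}$ converge to $w$ weakly along $L_{\eps_k}$, then $\liminf\cE_{\eps_k}(w^{\eps_k})\ge\cE_0(w)$.
\item[(H4)] Each $w\in D(\cE_0)$ is the strong limit along $L_\eps$ of some $w^\eps$ with $\cE_\eps(w^\eps)\to\cE_0(w)$.
\end{itemize}
Finally, $S_\eps$ \emph{converge uniformly to $S_0$ along} $L_\eps$ if both left-hand sides in \eqref{translate} tend to $0$, uniformly on bounded time intervals, whenever $u_0^\eps\in\overline{D(\cE_\eps)}$ converge strongly along $L_\eps$ to $u_0\in\overline{D(\cE_0)}$.

The theorem of \cite{GLR} assumes (H1), that is $\limsup\|L_\eps\|\le1$, and a surjectivity condition (H2). We need only
\begin{itemize}
\item[(H1$'$)] $\limsup_{\eps\to0^+}\|L_\eps^*w\|\le\|w\|$ for every $w\in X_0$.
\end{itemize}
This is strictly weaker than (H1), as is shown by the operators on $\ell^2$ that double the $\lceil1/\eps\rceil$-th coordinate.

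\begin{theorem}\label{thm:conv}
{\rm(i)} Assume {\rm(H1$'$)}. If $\cE_\eps$ Mosco-converge to $\cE_0$ along $L_\eps$, then $d_\eps(w)\to0$ for every $w\in X_0$, and $S_\eps$ converge uniformly to $S_0$ along $L_\eps$.

{\rm(ii)} Assume that every element of $X_0$ is a strong limit along $L_\eps$. If Mosco convergence along $L_\eps$ implies uniform convergence of the flows along $L_\eps$ for all families of energies, then {\rm(H1$'$)} holds.
\end{theorem}

\section{Proof of the error estimate}\label{sec:rate}

Fix a partition $0=t_0<t_1<\dots<t_N=1$ and put $\tau_k=t_k-t_{k-1}$. For an energy $\cE$ on $X$ and any $U_0\in X$, the minimizing movements scheme is
\[
U_k=\cJ_{\tau_k}U_{k-1},\qquad \xi_k=\frac{U_{k-1}-U_k}{\tau_k}\in\partial\cE(U_k),\qquad k=1,\dots,N.
\]
Let $\widehat U$ be the piecewise affine function with $\widehat U(t_k)=U_k$. The first lemma is essentially known. Part (ii) is a variant of an estimate of G\"uler \cite{Guler}, and part (iii) is the a posteriori estimate of Nochetto, Savar\'e and Verdi \cite{NSV} with the first step treated separately. We include the proof because $U_0$ need not lie in $\overline{D(\cE)}$.

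\begin{lemma}\label{lem:euler}
\begin{itemize}
\item[(i)] $\|\xi_1\|\ge\|\xi_2\|\ge\dots\ge\|\xi_N\|$.
\item[(ii)] If $\zeta\in\partial\cE(z)$, then for $k\ge1$
\[
t_k^2\|\xi_k\|^2+\|U_k-z+t_k\zeta\|^2\le\|U_0-z\|^2+t_k^2\|\zeta\|^2.
\]
\item[(iii)] If $x\in\overline{D(\cE)}$, then for $t\in[0,1]$
\[
\|S(t)x-\widehat U(t)\|\le\|x-U_0\|+2t_1\|\xi_1\|+\Big(\frac12\sum_{k=2}^N\tau_k^2\big(\|\xi_{k-1}\|^2-\|\xi_k\|^2\big)\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge2$, the subgradient inequalities at $U_k$ and $U_{k-1}$ give
\begin{equation}\label{drop}
\tau_k\|\xi_k\|^2\le\cE(U_{k-1})-\cE(U_k)\le\tau_k(\xi_{k-1},\xi_k).
\end{equation}
This implies (i).

(ii) Set $Q_0=\|U_0-z\|^2$ and $Q_k=t_k^2\|\xi_k\|^2+2t_k(\cE(U_k)-\cE(z))+\|U_k-z\|^2$. Since $U_{k-1}=U_k+\tau_k\xi_k$, we have
\[
\|U_{k-1}-z\|^2\ge\|U_k-z\|^2+2\tau_k(\cE(U_k)-\cE(z))+\tau_k^2\|\xi_k\|^2.
\]
For $k=1$ this says that $Q_0\ge Q_1$. For $k\ge2$ we combine it with (i), the first inequality in \eqref{drop}, and $t_{k-1}^2+2t_{k-1}\tau_k+\tau_k^2=t_k^2$, to get $Q_{k-1}\ge Q_k$. Thus $Q_k\le Q_0$. It remains to insert $\cE(U_k)-\cE(z)\ge(\zeta,U_k-z)$ and complete the square.

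(iii) For $t\le t_1$ we have $\widehat U(t)=U_1+(t_1-t)\xi_1$, so
\begin{equation}\label{first}
\|S(t)x-\widehat U(t)\|\le\|x-U_1\|+\|S(t)U_1-U_1\|+(t_1-t)\|\xi_1\|\le\|x-U_0\|+2t_1\|\xi_1\|.
\end{equation}
For $t\ge t_1$ let $v(t)=S(t-t_1)U_1$. By contractivity, $\|S(t)x-v(t)\|$ is bounded by the right-hand side of \eqref{first}. On $]t_{k-1},t_k[$, $k\ge2$, write $\widehat U=U_k+\vartheta\tau_k\xi_k$ with $\vartheta=(t_k-t)/\tau_k$. By the subgradient inequalities at $v$ and $U_k$, convexity and \eqref{drop}, for a.e.\ $t$
\begin{align*}
\frac12\frac{\dd}{\dd t}\|v-\widehat U\|^2&=(v_t,v-\widehat U)+(\xi_k,v-U_k)-\vartheta\tau_k\|\xi_k\|^2
\le\cE(\widehat U)-\cE(U_k)-\vartheta\tau_k\|\xi_k\|^2\\
&\le\vartheta\tau_k(\xi_{k-1}-\xi_k,\xi_k)\le\frac{\vartheta\tau_k}{2}\big(\|\xi_{k-1}\|^2-\|\xi_k\|^2\big).
\end{align*}
We integrate from $t_1$, where $v=\widehat U$, and obtain (iii).
\end{proof}

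From now on $U_k$, $\xi_k$ denote the scheme for $\cE_0$ starting from $u_0$. We write $R=L_\eps^*$, and we let $V_k$, $\eta_k$ be the scheme for $\cE_\eps$ starting from $V_0=Ru_0$. Define
\[
w_k:=U_k+\xi_k,\qquad p_k:=\cJ_1^\eps Rw_k-RU_k,\qquad k=1,\dots,N.
\]
Since $\cJ^0_1w_k=U_k$, we have $\|p_k\|=d_\eps(w_k)$. By the definition of $\cJ_1^\eps$,
\begin{equation}\label{graph}
R\xi_k-p_k\in\partial\cE_\eps(RU_k+p_k).
\end{equation}
The key point is that the errors $p_k$ accumulate only in $\ell^2$.

\begin{lemma}\label{lem:squares}
We have $\displaystyle\max_k\|V_k-RU_k\|\le2\Big(\sum_{k=1}^N\|p_k\|^2\Big)^{1/2}$.
\end{lemma}

\begin{proof}
Let $e_k=V_k-RU_k$ and $f_k=e_{k-1}+\tau_kp_k$. Then $f_k-e_k=\tau_k(\eta_k-R\xi_k+p_k)$. By \eqref{graph} and monotonicity of $\partial\cE_\eps$, we have $(f_k-e_k,e_k-p_k)\ge0$. Therefore
\[
\|f_k\|^2=\|e_k\|^2+2(f_k-e_k,e_k)+\|f_k-e_k\|^2\ge\|e_k\|^2+2(f_k-e_k,p_k)+\|f_k-e_k\|^2\ge\|e_k\|^2-\|p_k\|^2.
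\]
Hence $\|e_k\|^2\le(\|e_{k-1}\|+\tau_k\|p_k\|)^2+\|p_k\|^2$. As $e_0=0$, induction and the triangle inequality in $\bR^2$ give
\[
\|e_k\|\le\sum_{i\le k}\tau_i\|p_i\|+\Big(\sum_{i\le k}\|p_i\|^2\Big)^{1/2}.
\]
We conclude by the Cauchy--Schwarz inequality, since $\sum\tau_i^2\le1$.
\end{proof}

We will use a discrete form of $\Phi_\omega$. Let $m=m(\delta)\ge0$ be the integer with $8^{-m-1}<\delta\le8^{-m}$, and put
\[
\omega_j:=\omega(8^{-j}),\qquad\Sigma_m:=\sum_{j=0}^m16^{j-m}\omega_j^2.
\]
Then, with universal constants,
\begin{equation}\label{discrete}
\Phi_\omega(\delta)^2\asymp\Sigma_m.
\end{equation}
Indeed, $\delta^{4/3}\asymp16^{-m}$. For $j\ge1$ we have $\omega_j\le\omega\le8\omega_j$ on $[8^{-j},8^{1-j}]$, so this interval contributes $\asymp16^j\omega_j^2$ to the integral in \eqref{Phi}. The interval $[\delta,8^{-m}]$ contributes at most $16^{m+1}\omega_m^2$, and the summand $1$ in \eqref{Phi} corresponds to $j=0$. Since $\Sigma_m=\sum_{i=0}^m16^{-i}\omega_{m-i}^2$, dominated convergence shows that $\Phi_\omega(\delta)\to0$ as $\delta\to0^+$.

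\begin{proof}[Proof of Theorem \ref{thm:rate}]
We take $t_1=8^{-m}$. For $j=1,\dots,m$ we divide $[8^{-j},8^{1-j}]$ into $4^{m-j}$ equal steps, each of length $7\cdot8^{-j}4^{j-m}$. Then $N=1+(4^m-1)/3\le4^m\le\delta^{-2/3}$. We set $W_\delta=\{w_1,\dots,w_N\}$.

First we bound the discrete velocities. Lemma \ref{lem:euler}(ii) with $z=\cJ^0_{t_k}u_0$ and $t_k\zeta=u_0-z$ gives
\begin{equation}\label{slope0}
t_k\|\xi_k\|\le2M\omega(t_k),\qquad\|U_k-u_0\|\le4M\omega(t_k).
\end{equation}
As $\omega(t)\le1\le\omega(t)/t$, it follows that $\|w_k\|\le7M\omega(t_k)/t_k$. By \eqref{test} and $\delta\le8^{-m}\le t_k$,
\begin{equation}\label{pk}
\|p_k\|\le8M\,8^{-m}\,\frac{\omega(t_k)}{t_k}\le8M\omega(t_k).
\end{equation}
Next we apply Lemma \ref{lem:euler}(ii) to $\cE_\eps$, with the pair $(z,\zeta)$ from \eqref{graph}. This gives
\begin{equation}\label{slopeeps}
t_k\|\eta_k\|\le\|R\|\big(\|U_k-u_0\|+t_k\|\xi_k\|\big)+2\|p_k\|\le(6\|R\|+16)M\omega(t_k).
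\end{equation}

Now we estimate the discretization errors. Suppose that a scheme on our partition satisfies $t_k\|\xi_k\|\le A\omega(t_k)$ for all $k$. Then $2t_1\|\xi_1\|\le2A\omega_m\le2A\Sigma_m^{1/2}$. The part of the sum in Lemma \ref{lem:euler}(iii) that comes from $[8^{-j},8^{1-j}]$ telescopes, and it is at most
\[
(7\cdot8^{-j}4^{j-m})^2(8^jA\omega_j)^2=49A^2\,16^{j-m}\omega_j^2.
\]
So the last two terms in Lemma \ref{lem:euler}(iii) add up to at most $7A\Sigma_m^{1/2}$. By \eqref{slope0} and \eqref{slopeeps},
\begin{align*}
\|S_0(t)u_0-\widehat U(t)\|&\le14M\Sigma_m^{1/2},\\
\|S_\eps(t)u_0^\eps-\widehat V(t)\|&\le\|u_0^\eps-Ru_0\|+7(6\|R\|+16)M\Sigma_m^{1/2}.
\end{align*}

Finally we compare the two schemes. There are $4^{m-j}$ nodes in $]8^{-j},8^{1-j}]$, and at each of them $\|p_k\|\le8M\,8^{j-m}\omega_j$ by \eqref{pk}. Also $\|p_1\|\le8M\omega_m$. Hence
\[
\sum_{k=1}^N\|p_k\|^2\le64M^2\Big(\omega_m^2+\sum_{j=1}^m4^{m-j}64^{j-m}\omega_j^2\Big)\le128M^2\Sigma_m.
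\]
Lemma \ref{lem:squares} yields $\|\widehat V(t)-R\widehat U(t)\|\le23M\Sigma_m^{1/2}$. Altogether,
\[
\|S_\eps(t)u_0^\eps-RS_0(t)u_0\|\le\|u_0^\eps-Ru_0\|+(56\|R\|+135)M\Sigma_m^{1/2}.
\]
Since $\|R\|=\|L_\eps\|$, \eqref{main} follows from \eqref{discrete}.
\end{proof}

\section{Proof of the convergence theorem}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
(i) Write $R_\eps=L_\eps^*$. The uniform boundedness principle, applied along sequences $\eps_k\to0$, shows that (H1$'$) implies $\limsup\|L_\eps\|<\infty$. We record two further consequences of (H1$'$). If $y^\eps$ converge to $y$ weakly along $L_\eps$, possibly along a sequence, then $\|y\|^2=\lim(y^\eps,R_\eps y)$, so
\begin{equation}\label{lsc}
\|y\|\le\liminf\|y^\eps\|.
\end{equation}
If $x^\eps$ converge to $x$ strongly along $L_\eps$, then
\begin{equation}\label{strong}
\|x^\eps-R_\eps x\|^2=\|x^\eps\|^2-2(L_\eps x^\eps,x)+\|R_\eps x\|^2\to0.
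\end{equation}
By (H4) and \eqref{strong}, for $x\in D(\cE_0)$ we have
\begin{equation}\label{isom}
\|R_\eps x\|\to\|x\|,\qquad L_\eps R_\eps x\to x.
\end{equation}
As the operators are uniformly bounded, \eqref{isom} holds uniformly on compact subsets of $\overline{D(\cE_0)}$.

Convergence of the resolvents follows from the usual argument, compare \cite[Lemma 3.1]{GLR}. Fix $w\in X_0$. The points $x=\cJ_1^0w$ and $y^\eps=\cJ_1^\eps R_\eps w$ minimize, respectively,
\[
\Psi_0(y)=\cE_0(y)+\tfrac12\|y\|^2-(y,w),\qquad\Psi_\eps(y)=\cE_\eps(y)+\tfrac12\|y\|^2-(L_\eps y,w).
\]
Let $x^\eps$ be given by (H4) for $x$, so that $\Psi_\eps(x^\eps)\to\Psi_0(x)$. By strong convexity,
\begin{equation}\label{gap}
\tfrac12\|x^\eps-y^\eps\|^2\le\Psi_\eps(x^\eps)-\Psi_\eps(y^\eps).
\end{equation}
Since $\Psi_\eps\ge-\frac12\|R_\eps w\|^2$, the norms $\|y^\eps\|$ stay bounded. Thus every sequence $\eps_k\to0$ has a subsequence along which $L_\eps y^\eps$ converges weakly to some $y$. Along it, (H3) and \eqref{lsc} give $\liminf\Psi_\eps(y^\eps)\ge\Psi_0(y)\ge\Psi_0(x)$. Hence $\|x^\eps-y^\eps\|\to0$ by \eqref{gap}, and $d_\eps(w)=\|y^\eps-R_\eps x\|\to0$ by \eqref{strong}.

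Now let $u_0^\eps\in\overline{D(\cE_\eps)}$ converge strongly along $L_\eps$ to $u_0\in\overline{D(\cE_0)}$, and choose a class $(\omega,M)$ for $u_0$. Fix $\delta\in\,]0,1]$. The set $W_\delta$ is finite and independent of $\eps$, so \eqref{test} holds for all small $\eps$. In \eqref{main} we let $\eps\to0^+$, using \eqref{strong}, and then $\delta\to0^+$. This gives
\[
\sup_{t\in[0,1]}\|S_\eps(t)u_0^\eps-R_\eps S_0(t)u_0\|\to0.
\]
The set $\{S_0(t)u_0\colon t\in[0,1]\}$ is compact, so \eqref{translate} and \eqref{isom} prove the claim on $[0,1]$. For $[0,T]$ we use $T\cE_\eps$ and $T\cE_0$, which also satisfy (H3) and (H4).

(ii) Let $f\in X_0$ with $\|f\|=1$, and set $\cE_0(w)=\frac12(w,f)^2$ and $\cE_\eps=\cE_0\circ L_\eps$. Then (H3) is clear, and (H4) holds by assumption. Let $u_0^\eps$ converge to $f$ strongly along $L_\eps$. The flows are linear, and
\[
(L_\eps S_\eps(1)u_0^\eps,f)=e^{-\|L_\eps^*f\|^2}(L_\eps u_0^\eps,f),\qquad(S_0(1)f,f)=e^{-1}.
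\]
Convergence of the flows forces $\|L_\eps^*f\|\to1$.
\end{proof}

\section{A trajectory pushed along a spiral}\label{sec:spiral}

We first construct a convex function on $\bR\times\bR^2$ as an envelope of prescribed tangent planes along a curve. This is a standard device for realizing a curve as a trajectory; see \cite{DL} for a related construction.

Fix $\mu\in\,]0,\frac18]$ and put $\beta=1/(1+\mu^2)$. For $r\in[\frac12,1]$ define
\[
\alpha(r)=\sqrt{4+\frac{2(1-r)}{\mu^2}},\qquad n=(\cos\alpha,\sin\alpha),\qquad n^\perp=(-\sin\alpha,\cos\alpha),\qquad\gamma=\mu^3(n-\alpha n^\perp).
\]
The curve $\gamma$ is an involute of the circle of radius $\mu^3$. Since $\alpha\alpha'=-\mu^{-2}$, we have
\begin{equation}\label{involute}
\gamma'=-\mu n,\qquad\gamma\cdot n=\mu^3,\qquad|\alpha'|\le\frac1{2\mu^2}.
\end{equation}
Consequently $\chi(r,q):=1-n(r)\cdot n(q)$ satisfies
\begin{equation}\label{chi}
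0\le\chi(r,q)\le\min\Big\{\frac{|r-q|}{2\mu^2},\frac{(r-q)^2}{8\mu^4}\Big\}.
\end{equation}
For $(s,y)\in\bR\times\bR^2$ let
\[
\ell_r(s,y)=\frac{r^2}2+\beta r\big(s-r+\mu^4-\mu\,n(r)\cdot y\big),\qquad
G_\mu(s,y)=\max\Big\{\frac{s^2}2,\ \sup_{r\in[1/2,1]}\ell_r(s,y)\Big\}.
\]
The function $G_\mu$ is convex, and $s^2/2\le G_\mu(s,y)\le s^2/2+1+|s|+|y|$.

\begin{lemma}\label{lem:contact}
We have $G_\mu(s,y)=s^2/2$ in each of the following cases:
\begin{itemize}
\item[(a)] $s\in[\frac12,1]$ and $y=\gamma(s)$;
\item[(b)] $s\le\frac12$ and $y=y_*:=\gamma(\frac12)+\mu^3n(\frac12)$;
\item[(c)] $s\in\bR$ and $y=2\mu^3n(\bar s)$, where $\bar s$ is the point of $[\frac12,1]$ nearest to $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r\in[\frac12,1]$ and put $h=s-r$. Since $1-\beta=\beta\mu^2$,
\[
\frac{s^2}2-\ell_r(s,y)=\frac{h^2}2+\beta rB_r(s,y),\qquad B_r(s,y):=\mu^2h+\mu\,n(r)\cdot y-\mu^4.
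\]
As $0<\beta r<1$, it suffices to show that $h^2/2+B_r(s,y)\ge0$.

(a) By \eqref{involute}, $n(r)\cdot\gamma(s)=\mu^3-\mu\int_r^sn(r)\cdot n(q)\,\dd q$. So by \eqref{chi}
\[
B_r(s,\gamma(s))=\mu^2\int_r^s\chi(r,q)\,\dd q\ge-\frac{h^2}4.
\]

(b) Let $a=r-\frac12\ge0$ and $b=\frac12-s\ge0$, so that $h^2\ge a^2+b^2$. By the bound just proved and \eqref{chi},
\[
B_r(s,y_*)=B_r\big(\tfrac12,\gamma(\tfrac12)\big)-\mu^2b+\mu^4\big(1-\chi(r,\tfrac12)\big)\ge-\frac{a^2}4-\mu^2b+\mu^4-\frac{a^2}8.
\]
Hence $h^2/2+B_r\ge b^2/2-\mu^2b+\mu^4\ge0$.

(c) Since $|r-\bar s|\le|h|$, \eqref{chi} gives $B_r\ge\mu^2h+\mu^4-h^2/4$. Hence $h^2/2+B_r\ge(h/2+\mu^2)^2\ge0$.
\end{proof}

By Lemma \ref{lem:contact}(c), the convex function
\[
K_\mu(s,y):=\min_{|p|\le2\mu^3}G_\mu(s,y+p)
\]
satisfies
\begin{equation}\label{K}
K_\mu(s,y)\ge\frac{s^2}2=K_\mu(s,0).
\end{equation}
Thus $K_\mu$ has a trajectory along the axis $y=0$. We will see that $G_\mu$, which differs from it only by shifts of size $2\mu^3$, has a trajectory that moves away from the axis to distance $\mu^2$. For later use we refine this in two ways. One limit functional will serve many values of $\mu$, and the two resolvents will coincide near the origin.

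Below we indicate the energy by a superscript, and $E^*$ denotes the convex conjugate of $E$.

\begin{proposition}\label{prop:block}
Let $\Lambda\subset\{3,4,\dots\}$ be nonempty, $H=\bR\times\ell^2(\Lambda;\bR^2)$ and $x_*=(1,0)\in H$. There are finite energies $E$ and $F_i$, $i\in\Lambda$, on $H$, vanishing at $0$, such that, with $\mu=2^{-i}$:
\begin{itemize}
\item[(i)] $S^E(t)x_*=e^{-t}x_*$ and $\cJ^E_\lambda x_*=x_*/(1+\lambda)$;
\item[(ii)] $E^*\le F_i^*\le E^*+2\mu^3\|\cdot\|$;
\item[(iii)] $\|\cJ_\lambda^{F_i}x-\cJ^E_\lambda x\|\le3\mu^3\min\{1,4\|x\|/\lambda\}$ for all $x\in H$ and $\lambda>0$;
\item[(iv)] $\|S^{F_i}(t)x_*-S^E(t)x_*\|\ge\mu^2/2$ for all $t\ge1$.
\end{itemize}
\end{proposition}

For $\Lambda=\{i\}$ we have $H=\bR^3$. The datum $x_*$ has slope $1$, the resolvents differ by at most $3\mu^3$ everywhere, and the flows differ by at least $\mu^2/2$. So the exponent $2/3$ is optimal already in three dimensions.

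\begin{proof}
Define $E(s,y)=\sup_{l\in\Lambda}K_{2^{-l}}(s,y_l)$. This is a finite energy. By \eqref{K}, $E(s,y)\ge s^2/2=E(s,0)$. Hence $sx_*\in\partial E(sx_*)$, which gives (i).

Fix $i\in\Lambda$ and let $\iota\colon\bR^2\to\ell^2(\Lambda;\bR^2)$ be the inclusion of the $i$-th factor. Set
\[
G(s,y)=\max\Big\{G_\mu(s,y_i),\ \sup_{l\ne i}K_{2^{-l}}(s,y_l)\Big\},
\]
omitting the second entry if $\Lambda=\{i\}$. Then $G(s,\iota y)=G_\mu(s,y)$ for $y\in\bR^2$, by \eqref{K}. Moreover $E(s,y)=\min_{|p|\le2\mu^3}G(s,y+\iota p)$, and therefore
\[
E^*(\sigma,\xi)=G^*(\sigma,\xi)+2\mu^3|\xi_i|.
\]
We define $F=F_i$ through its conjugate:
\[
F^*:=G^*+g,\qquad g(\sigma,\xi):=2\mu^3\max\{|\xi_i|,\sigma-\tfrac14\}.
\]
The function $F^*$ is proper, convex and lower semicontinuous, and
\begin{equation}\label{conj}
F^*=E^*+\phi,\qquad\phi(\sigma,\xi):=2\mu^3\big(\sigma-\tfrac14-|\xi_i|\big)_+.
\end{equation}
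This gives (ii). It also gives $F\le E$ and $\inf F=-F^*(0)=-E^*(0)=0$. So $F$ is a finite energy with $F(0)=0$.

To prove (iii), recall Moreau's decomposition: $\cJ_\lambda^Ex=x-\lambda\zeta^E$, where $\zeta^E$ minimizes $E^*(\zeta)+\frac\lambda2\|\zeta\|^2-(x,\zeta)$. The same holds for $F$. The function $\phi$ is $3\mu^3$-Lipschitz, so strong convexity of the two minimization problems yields
\[
\lambda\|\zeta^E-\zeta^F\|^2\le\phi(\zeta^E)-\phi(\zeta^F)\le3\mu^3\|\zeta^E-\zeta^F\|.
\]
Thus $\|\cJ^F_\lambda x-\cJ^E_\lambda x\|\le3\mu^3$. Suppose now that $\|x\|\le\lambda/4$. Since $I-\cJ^E_\lambda$ is nonexpansive and vanishes at $0$, we have $\|\zeta^E\|\le1/4$. Then $\phi(\zeta^E)=0\le\phi(\zeta^F)$, and the same inequality gives $\zeta^E=\zeta^F$. This proves (iii).

For (iv) we exhibit two trajectories of $F$. By the definition of $F^*$,
\begin{equation}\label{rule}
\zeta\in\partial G(x),\quad q\in\partial g(\zeta)\qquad\Longrightarrow\qquad\zeta\in\partial F(x+q).
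\end{equation}

Let $t_*=\beta^{-1}\log2<1$. For $t\in[0,t_*]$ put $s=e^{-\beta t}\in[\frac12,1]$ and $x(t)=(s,\iota\gamma(s))$. By \eqref{involute},
\[
\zeta(t):=-x'(t)=\beta s\,\big(1,-\mu\,\iota n(s)\big).
\]
This is the gradient of the affine minorant $(s',y)\mapsto\ell_s(s',y_i)$ of $G$. At $x(t)$ the minorant equals $s^2/2$, and so does $G$, by Lemma \ref{lem:contact}(a). Hence $\zeta(t)\in\partial G(x(t))$. Since $\beta s(1-\mu)>\frac14$, we have $\nabla g(\zeta(t))=2\mu^3x_*$. By \eqref{rule},
\[
v_1(t):=x(t)+2\mu^3x_*,\qquad t\in[0,t_*],
\]
is a trajectory of $F$. As $|\gamma(1)|^2=5\mu^6$, it starts at distance $3\mu^3$ from $x_*$.

Next, Lemma \ref{lem:contact}(b) and $G(s,y)\ge s^2/2$ show that $(\sigma,0)\in\partial G(\sigma,\iota y_*)$ for $\sigma\le\frac12$. Also $2\mu^3\vartheta x_*\in\partial g(\sigma,0)$, where $\vartheta=1$ if $\sigma>\frac14$, $\vartheta=0$ if $\sigma<\frac14$, and $\vartheta\in[0,1]$ is arbitrary if $\sigma=\frac14$. By \eqref{rule},
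\[
(\varphi(\rho),0)\in\partial F(\rho,\iota y_*)\quad\text{for }\rho\le\tfrac12+2\mu^3,\qquad\varphi(\rho):=\min\big\{\rho,\max\{\tfrac14,\rho-2\mu^3\}\big\}.
\]
Let $\rho(t)$ solve $\rho'=-\varphi(\rho)$ with $\rho(t_*)=\frac12+2\mu^3$. This solution is positive and decreasing. Hence $v_2(t):=(\rho(t),\iota y_*)$, $t\ge t_*$, is a trajectory of $F$, and $\|v_2(t_*)-v_1(t_*)\|=\mu^3$.

By contractivity, $\|S^F(t)x_*-v_2(t)\|\le4\mu^3$ for $t\ge t_*$. On the other hand $|y_*|\ge\mu^3\alpha(\frac12)\ge\mu^2$, while $S^E(t)x_*$ lies on the axis $y=0$. So the two flows are at least $\mu^2-4\mu^3\ge\mu^2/2$ apart for $t\ge t_*$.
\end{proof}

\section{Optimality for every modulus}\label{sec:sharp}

We run copies of the example of Section \ref{sec:spiral} at all time scales $8^{-j}$ simultaneously. Their amplitudes come from the following lemma, which rests on the concave majorant construction familiar from interpolation theory.

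\begin{lemma}\label{lem:weights}
For every modulus $\omega$ there are numbers $a_j\ge0$, $j\ge0$, such that
\begin{align}
\sum_ja_j^2\min\{1,64^jt^2\}&\le\omega(t)^2&&\text{for }t\in\,]0,1],\label{w1}\\
\sum_ja_j^2\,16^{-(m-j)_+}&\ge\tfrac14\Sigma_m&&\text{for all integers }m\ge0.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
The function $\psi(r)=\frac12\inf_{0<q\le1}\omega(q)^2(1+r/q^2)$ is concave and nondecreasing on $[0,1]$. Taking $q=t$, and using $\omega(t)\le\omega(q)\max\{1,t/q\}$, we see that
\[
\tfrac12\omega(t)^2\le\psi(t^2)\le\omega(t)^2.
\]
Let $\widetilde\psi\le\psi$ be the piecewise affine interpolant of $\psi$ at the nodes $r_j=64^{-j}$, and let $b_j$ be its slope on $[r_{j+1},r_j]$. Then $0=:b_{-1}\le b_0\le b_1\le\dots$. Put $a_j^2=r_j(b_j-b_{j-1})$. Since $\widetilde\psi(0^+)=0$,
\[
\widetilde\psi(t^2)=\sum_j(b_j-b_{j-1})\min\{t^2,r_j\}=\sum_ja_j^2\min\{1,64^jt^2\}.
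\]
This gives \eqref{w1}. At the nodes it gives $\omega_k^2\le2\sum_ja_j^2\min\{1,64^{j-k}\}$. Summing geometric series, we find
\[
\sum_{k=0}^m16^{k-m}\min\{1,64^{j-k}\}\le\Big(\frac{16}{15}+\frac13\Big)16^{-(m-j)_+}\le2\cdot16^{-(m-j)_+},
\]
and \eqref{w2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $H$, $E$, $F_i$ from Proposition \ref{prop:block} with $\Lambda=\{3,4,\dots\}$, and take $a_j$ from Lemma \ref{lem:weights}. Let $X$ be the Hilbert sum of copies of $H$ indexed by those $j$ for which $a_j>0$. All sums below run over these $j$. For $\delta\in\,]0,1]$ let $m=m(\delta)$ and $i(j)=3+(m-j)_+$. Define
\[
\cE_0(w)=\sum_j8^ja_j^2\,E(w_j/a_j),\qquad\cE_\delta(w)=\sum_j8^ja_j^2\,F_{i(j)}(w_j/a_j),\qquad u_0=(a_jx_*)_j.
\]
These functionals are energies. They are finite on finitely supported sequences, so their domains are dense. Their resolvents and flows act componentwise:
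\[
(\cJ^0_\lambda w)_j=a_j\cJ^E_{8^j\lambda}(w_j/a_j),\qquad(S_0(t)w)_j=a_jS^E(8^jt)(w_j/a_j),
\]
and likewise for $\cE_\delta$, with $F_{i(j)}$ in place of $E$.

By \eqref{w1} with $t=1$, we have $\|u_0\|\le1$. By Proposition \ref{prop:block}(i) and \eqref{w1},
\[
\|u_0-\cJ^0_tu_0\|^2=\sum_ja_j^2\Big(\frac{8^jt}{1+8^jt}\Big)^2\le\omega(t)^2.
\]
So $u_0$ is of class $(\omega,1)$.

By Proposition \ref{prop:block}(iii) with $\lambda=8^j$, and since $i(j)+j\ge m+3$,
\[
\|(\cJ_1^\delta w-\cJ^0_1w)_j\|\le12\cdot8^{-i(j)-j}\|w_j\|\le8^{-m-1}\|w_j\|\le\delta\|w_j\|.
\]
Hence $d_\delta(w)\le\delta\|w\|$ for all $w\in X$.

We check Mosco convergence. Suppose that $i\to\infty$ and $x^i\rightharpoonup x$ in $H$. By Proposition \ref{prop:block}(ii), for every $\zeta\in H$
\[
F_i(x^i)\ge(x^i,\zeta)-E^*(\zeta)-2\cdot8^{-i}\|\zeta\|.
\]
Passing to the limit and taking the supremum over $\zeta$, we get $\liminf F_i(x^i)\ge E(x)$. For each $j$ we have $i(j)\to\infty$ as $\delta\to0^+$, so Fatou's lemma gives (H3). Since $\cE_\delta\le\cE_0$, constant families then satisfy (H4).

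Finally, let $t\ge1$. Then $8^jt\ge1$ for all $j$. By Proposition \ref{prop:block}(iv) and \eqref{w2},
\[
\|S_\delta(t)u_0-S_0(t)u_0\|^2\ge\sum_ja_j^2\,\frac{16^{-i(j)}}4=2^{-14}\sum_ja_j^2\,16^{-(m-j)_+}\ge2^{-16}\Sigma_m.
\]
In view of \eqref{discrete}, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Attouch} H.~Attouch, \emph{Variational convergence for functions and operators}, Pitman, Boston, 1984.

\bibitem{AMR} H.~Attouch, A.~Moudafi, H.~Riahi, Quantitative stability analysis for maximal monotone operators and semi-groups of contractions, \emph{Nonlinear Anal.} 21 (1993), 697--723.

\bibitem{Bacak} M.~Ba\v{c}\'ak, Convergence of nonlinear semigroups under nonpositive curvature, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3929--3953.

\bibitem{DBrezis} D.~Br\'ezis, Classes d'interpolation associ\'ees \`a un op\'erateur monotone, \emph{C. R. Acad. Sci. Paris S\'er. A} 276 (1973), 1553--1556.

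\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BP} H.~Brezis, A.~Pazy, Convergence and approximation of semigroups of nonlinear operators in Banach spaces, \emph{J. Funct. Anal.} 9 (1972), 63--74.

\bibitem{DL} E.~Durand-Cartagena, A.~Lemenant, Self-contracted curves are gradient flows of convex functions, \emph{Proc. Amer. Math. Soc.} 147 (2019), 2517--2531.

\bibitem{GLR} Y.~Giga, M.~{\L}asica, P.~Rybka, Mosco convergence framework for singular limits of gradient flows on Hilbert spaces with applications, arXiv:2511.16486.

\bibitem{Guler} O.~G\"uler, On the convergence of the proximal point algorithm for convex minimization, \emph{SIAM J. Control Optim.} 29 (1991), 403--419.

\bibitem{KS1} K.~Kuwae, T.~Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

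\bibitem{KS2} K.~Kuwae, T.~Shioya, Variational convergence over metric spaces, \emph{Trans. Amer. Math. Soc.} 360 (2008), 35--75.

\bibitem{MvG} S.~Mercer, Y.~van Gennip, An extension to Banach stackings of the Brezis--Pazy semigroup-convergence theorem, with applications to $\lambda$-convex gradient flows, arXiv:2511.23233.

\bibitem{MS} M.~Muratori, G.~Savar\'e, Gradient flows and evolution variational inequalities in metric spaces. II: Variational convergence, arXiv:2612.15092.

\bibitem{NSV} R.~H.~Nochetto, G.~Savar\'e, C.~Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 525--589.

\bibitem{Rulla} J.~Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, \emph{SIAM J. Numer. Anal.} 33 (1996), 68--87.

\end{thebibliography}

\end{document}
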